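# Wrinkling of quenched disordered membranes between two and four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flat phase of $D$-dimensional polymerized membranes with quenched disorder at second order in the inverse codimension $1/d_c$, without expanding in $\epsilon=4-D$. The replica factor of every diagram is a graph polynomial. Together with one two-loop integral, which we evaluate in closed form, this gives the temperature exponent $\phi_5$ of the glassy fixed point in terms of the disorder-free exponent, to all orders in $\epsilon$. In $D=3$ we compute all the integrals exactly. We find $\phi_5=-0.7923\ldots/d_c^2$, hence a stable glass and a physical wrinkling fixed point $P_c$. Near $D=4$, in contrast, $P_c$ is unphysical in every renormalization scheme. At large $d_c$ the wrinkling transition therefore appears at a critical dimension between three and four, which we estimate as $3.8$.

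---

*Introduction.* Thermal fluctuations stiffen a polymerized membrane and drive it to an anomalously elastic flat phase, governed by a fixed point $P_4$ [1]. Partially polymerized lipid membranes also show a wrinkled state at low temperature [2]. Its natural description is the zero-temperature fixed point $P_5$ found by Morse, Lubensky and Grest [3]. This state survives at $T>0$ if the exponent $\phi_5$ of the temperature at $P_5$ is negative. One finds $\phi_5=0$ at one loop [3], in the self-consistent screening approximation (SCSA) [4], and at first order in $1/d_c$ [5].

Calculations that lift this degeneracy disagree. The nonperturbative renormalization group gives $\phi_5<0$ and a critical fixed point $P_c$ between $P_4$ and $P_5$ [6]. Following a two-loop study [7], Metayer and Mouhanna obtained $P_c$ at three loops in $D=4-\epsilon$ [8]. However, their $P_c$ has a negative shear coupling and their $\phi_5$ is positive, which they attributed to the renormalization scheme; see also the review [9]. In $D=2$, Saykin, Kachorovskii and Burmistrov found $\phi_5<0$ at order $1/d_c^2$ [10]. Metayer recently found the same sign by solving truncated Schwinger–Dyson equations numerically at $D=2$, $d_c=1$ [11]. No controlled calculation has connected $D=2$ with $D=4-\epsilon$.

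We supply this connection at order $1/d_c^2$. Our main results are Eqs. (9) and (10), valid for all $2\le D<4$, and the exact three-dimensional exponents (12). They contain the large-$d_c$ limit of the three-loop $\phi_5$ of Ref. [8] and the two-dimensional $\phi_5$ of Ref. [10], and show that both signs are correct. As in those works, we use replica-symmetric diagrammatic perturbation theory.

*The action.* We start from the replicated action [3,8]

$$
S=\int d^Dx\,\Big\{\tfrac12\widetilde\kappa_{\alpha\beta}\,\Delta\mathbf h^\alpha\!\cdot\!\Delta\mathbf h^\beta+\tfrac12\widetilde\lambda_{\alpha\beta}\,u^\alpha_{ii}u^\beta_{jj}+\widetilde\mu_{\alpha\beta}\,u^\alpha_{ij}u^\beta_{ij}\Big\}.
$$

Here $\mathbf h$ has $d_c$ components and $2u_{ij}=\partial_iu_j+\partial_ju_i+\partial_i\mathbf h\cdot\partial_j\mathbf h$. Each coupling is a combination of $\delta_{\alpha\beta}$ and $J_{\alpha\beta}\equiv1$, and the $J$ parts encode curvature and metric disorder.

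The thermal and frozen height correlations behave as $T\chi\sim p^{\eta-4}$ and $C\sim p^{\eta'-4}$. We set

$$
f=\frac{C}{T\chi}\sim p^{\phi},\qquad \phi=\eta'-\eta,\qquad \tau=1/f,\qquad m=D/2 .
$$

Both $C$ and $\chi$ are variances, so a physical state has $f\ge0$.

We integrate out the phonons and decouple the quartic term by a transverse stress field $\sigma_{ij}$. The vertex $\frac i2\sigma^\alpha_{ij}\partial_i\mathbf h^\alpha\cdot\partial_j\mathbf h^\alpha$ is then diagonal in the replicas. The dressed propagators of $\mathbf h$ and $\sigma$ are proportional to $\delta+fJ$ and $\delta+wJ$. In the infrared their bare inverses are negligible compared with the self-energies.

We use the loop measure $d^Dk/\pi^m$. Without disorder and at leading order, a stress line of momentum $q$ joining flexural lines of momenta $k$ and $k'$ gives $-z\,q^{4-D}V_q(k,k')$, where

$$
V_q=(k_\perp\!\cdot k'_\perp)^2-\frac{k_\perp^2k_\perp'^2}{D+1},\qquad z=\frac4{d_c\mathcal G},\qquad \mathcal G=\frac{\Gamma(m)^2\Gamma(2-m)}{\Gamma(2m)},
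$$

and $\perp$ means transverse to $q$. The leading exponent, and the expansion of the SCSA exponent $\eta_S$ of Ref. [4], are

$$
\eta_0=\frac{2(D-1)z}{(D+2)\Gamma(m)},\qquad \eta_S=\eta_0+\Psi\eta_0^2+\dots,
$$

$$
\Psi=\psi(2m)+\psi(2-m)-\psi(m)-\psi(2)-\frac12+\frac{2m+1}{2m(m+1)} .
$$

Every skeleton self-energy is obtained by cutting one line of a vacuum graph. Three vacuum graphs contribute through order $1/d_c^2$ [12,13]:

- the one-bubble graph (label $0$), which gives the SCSA;
- the *tetrahedron* (label $t$), a flexural loop with two crossed stress lines;
- the *prism* (label $p$), two flexural triangles joined by three stress lines.

The vertex is not renormalized, so the last two can be evaluated with leading-order propagators. For $\Gamma=t,p$, let $\eta_0^2A_\Gamma$ and $\eta_0^2B_\Gamma$ be the contributions to the disorder-free exponent $\eta_4$ from cutting a flexural line and a stress line, respectively. With $E_\Gamma=A_\Gamma+B_\Gamma$,

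$$
\eta_4=\eta_S+\eta_0^2(E_t+E_p)+O(d_c^{-3}).\tag{1}
$$

*Replica factors.* Let each line $e$ of a vacuum graph carry $\delta+w_eJ$, and define

$$
K=\sum_{H}\prod_{e\notin H}w_e ,
$$

where $H$ runs over the connected spanning subgraphs. This is a limit of the multivariate Tutte polynomial [14]. The self-energy obtained by cutting $e$ has the replica factor $U\delta+FJ$, with

$$
U=\partial K/\partial w_e,\qquad F+w_eU=K-U .\tag{2}
$$

To see this, expand all propagators and let $H$ be the set of lines that carry $\delta$. A component of $H$ with no external vertex gives a free replica sum, which vanishes in the replica limit. A connected $H$ contributes to $U$. An $H$ with two components, one for each external vertex, contributes to $F$. Restoring the line $e$ gives $K=(1+w_e)U+F$, which implies Eq. (2).

For the one-bubble graph,

$$
K_0=(1+f)^2(1+w)-f^2w,\qquad U_0^h=1+f+w,\qquad U_0^\sigma=1+2f ,
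$$

where the superscript indicates the line that is cut.

At low temperature $f$ and $w$ are large and only spanning trees survive, as in random-field models [15]. Kirchhoff's theorem then gives $K$ from the Laplacian of the graph, with conductances $x=1/f$ and $y=1/w$. Its nonzero eigenvalues are $4x$ and $2x+2y$ (twice) for the tetrahedron. For the prism they are $2y$, $3x$ (twice) and $3x+2y$ (twice). This leads to Table I.

| Graph | $K$ | $K$ at $w=-f/2$ | $U^h$ | $U^\sigma$ |
|---|---|---|---|---|
| $0$ | $f(f+2w)$ | $0$ | $f/2$ | $2f$ |
| $t$ | $4f(f+w)^2$ | $f^3$ | $5f^2/4$ | $2f^2$ |
| $p$ | $3f^2(2f+3w)^2$ | $3f^4/4$ | $5f^3/4$ | $3f^3$ |

*Table I. Replica factors at large $f$. The last three columns are evaluated at $w=-f/2$.*

*The scaling equations and fixed points.* We normalize the thermal flexural propagator to $p^{\eta-4}$ and denote by $\zeta z$ the amplitude of the $\delta$ part of the stress propagator. For $D>2$ the stress has two tensor channels. However, the one-loop flexural self-energy depends only on the contraction of the stress propagator with the one-loop polarization tensor. The same contraction appears in the trace of the stress Dyson equation, so we use it to define $\zeta$ and $w$. Elsewhere the leading tensor structure suffices.

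With $\zeta_t=\zeta$ and $\zeta_p=\zeta^2$, the $\delta$ and $J$ parts of the Dyson equations are

$$
\begin{aligned}
\eta&=\eta_0\zeta\Big[sU_0^h+\eta_0\sum_{\Gamma=t,p} A_\Gamma\zeta_\Gamma U^h_\Gamma\Big],\\
(\eta-\phi)f&=-\eta_0\zeta\Big[sF_0^h+\eta_0\sum_{\Gamma=t,p} A_\Gamma\zeta_\Gamma F^h_\Gamma\Big],\\
1&=\zeta\Big[rU_0^\sigma-\eta_0\sum_{\Gamma=t,p} B_\Gamma\zeta_\Gamma U^\sigma_\Gamma\Big],\\
w&=-\zeta\Big[rF_0^\sigma-\eta_0\sum_{\Gamma=t,p} B_\Gamma\zeta_\Gamma F^\sigma_\Gamma\Big].
\end{aligned}\tag{3}
$$

The factors $\eta$ and $\eta-\phi$ on the left arise because the two flexural self-energies scale as $p^{4-\eta}$ and $p^{4-\eta+\phi}$, and diverge logarithmically when these shifts vanish. The functions $s(\eta)$ and $r(\eta)$ are the one-loop integrals, normalized to $1$ at $\eta=0$, with $s/r=1+\Psi\eta+\dots$. They also depend on $\phi$. At the disordered fixed points $\phi=O(d_c^{-2})$, so this changes the exponents only at order $d_c^{-3}$.

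Combining the equations in pairs with Eq. (2) gives

$$
\begin{aligned}
\phi f&=\eta_0\zeta\Big[s(K_0-U_0^h)+\eta_0\sum A_\Gamma\zeta_\Gamma(K_\Gamma-U_\Gamma^h)\Big],\\
0&=r(K_0-U_0^\sigma)-\eta_0\sum B_\Gamma\zeta_\Gamma(K_\Gamma-U^\sigma_\Gamma).
\end{aligned}\tag{4}
$$

*First order.* Dropping $t$ and $p$, we get $\zeta=1/(1+2f)$, $w=-f^2/(1+2f)$ and

$$
\phi=\eta_0\,\frac{1+3f}{(1+2f)^2},\tag{5}
$$

in agreement with Ref. [5]. As $f\to\infty$, the second equation of (4) puts the tree polynomial $f(f+2w)$ to zero, and the first then gives $\phi=0$. This is why $P_5$ is marginal in the SCSA for every $d_c$. The other two polynomials of Table I do not vanish at this point.

*Second order.* By Eq. (5), new fixed points can occur only for $\tau=O(1/d_c)$. In this range the second-order graphs may be evaluated with $\zeta=1/(2f)$ and Table I. The stress equations give

$$
\frac wf=-\frac12+\frac\tau4+\eta_0\Big(\frac{B_t}4+\frac{3B_p}{32}\Big),\qquad
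\frac1{2f\zeta}=r+\frac\tau2-\eta_0\Big(\frac{B_t}2+\frac{3B_p}8\Big).
$$

We substitute these in the flexural equations and use $U_0^\sigma-U_0^h=f-w$. Up to $O(d_c^{-3})$ this yields $\phi=\phi_5+\frac34\eta_0\tau$ and $\eta=\eta_5+\frac12\eta_0\tau$, where

$$
\phi_5=\eta_0^2\Big(\frac{E_t}4+\frac{3E_p}{32}\Big),\tag{6}
$$

$$
\eta_5=\frac{\eta_0}4+\frac{\eta_0^2}{64}\big(4\Psi+20A_t+16B_t+10A_p+9B_p\big).\tag{7}
$$

The solution $\tau=0$ is $P_5$. The solution $\phi=0$ is $P_c$.

Between the fixed points, $\phi=d\ln f/d\ln p$ is a running exponent. The self-energies are logarithmic integrals of slowly varying amplitudes, so the same equations hold scale by scale, with derivative corrections of higher order. Thus $d\tau/d\ell=\tau(\phi_5+\frac34\eta_0\tau)$ with $\ell=-\ln p$. At $P_c$ one has

$$
f_c=-\frac{3\eta_0}{4\phi_5},\qquad \eta_c=\eta_5-\frac23\phi_5,\qquad \nu_c=-\frac1{\phi_5},\tag{8}
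$$

where $\nu_c$ is the correlation-length exponent.

If $\phi_5<0$, then $P_c$ is physical and separates the basins of $P_5$ and $P_4$. If $\phi_5>0$, then $f_c<0$, and Eq. (5) shows that every $T>0$ trajectory reaches $P_4$.

*Arbitrary dimension.* Equations (1) and (6) contain the same two combinations $E_t$ and $E_p$. We can therefore eliminate the prism:

$$
\boxed{\;\phi_5=\frac3{32}(\eta_4-\eta_S)+\frac5{32}\,\eta_0^2E_t+O(d_c^{-3})\;}\tag{9}
$$

The tetrahedron is computed in Appendix A. With $\Theta=\psi'(m+1)-\psi'(1)$,

$$
\begin{aligned}
E_t=\frac1{4(4m^2-1)}\bigg[&\frac{3(m+1)(2m^4+3m^3-6m^2+2)}{2m+1}\,\Theta\\
&+\frac{6m^6+9m^5-6m^4-16m^3+5m^2+2m+2}{m(m+1)}\bigg].
\end{aligned}\tag{10}
$$

So at this order the disorder-free exponent determines $\phi_5$, $f_c$, $\nu_c$ and $\eta_c-\eta_5$ in every dimension.

*Three dimensions.* Here $\eta_0=256/(5\pi^2d_c)$ and $\Psi=-22/15$. Appendices A and B give

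$$
\begin{aligned}
A_t&=-\frac{23}{180},& E_t&=\frac{175\pi^2}{1024}-\frac{1639}{960},\\
A_p&=\frac{737}{1440}-\frac{1445\pi^2}{32768},& B_p&=\frac{4783805\pi^2}{24576}-\frac{22135553}{11520}.
\end{aligned}\tag{11}
$$

Equations (6)–(8) then become

$$
\begin{aligned}
\phi_5&=\Big(\frac{3835137}{80\pi^2}-\frac{11830456}{25\pi^4}\Big)\frac1{d_c^2}=-\frac{0.7923\ldots}{d_c^2},\\
\eta_5&\simeq\frac{64}{5\pi^2d_c}-\frac{3.769}{d_c^2},\qquad \eta_c\simeq\frac{64}{5\pi^2d_c}-\frac{3.241}{d_c^2},\\
f_c&\simeq4.911\,d_c,\qquad \nu_c\simeq1.262\,d_c^2 .
\end{aligned}\tag{12}
$$

At large $d_c$, a three-dimensional membrane therefore has a stable glassy phase and a wrinkling transition at finite temperature.

*Comparison with earlier results.* In $D=2$ we find $A_t=-7/12$ and $B_t=1/2$. Inserting $\eta_4=2/d_c+(73-68\zeta_3)/(27d_c^2)$ [13] in Eq. (9) gives $\phi_5=(31-68\zeta_3)/(288d_c^2)$. The resulting $f_c$ and $\nu_c$ are those of Ref. [10].

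Near $D=4$, Eq. (10) expands as

$$
d_c^2\eta_0^2E_t=6\epsilon^2+\frac{3672\zeta_3-4799}{25}\epsilon^3+\Big(\frac{163641}{1000}-\frac{28476}{125}\zeta_3+\frac{2754}{25}\zeta_4\Big)\epsilon^4+\dots
$$

The disorder-free three-loop result [16] gives, at large $d_c$,

$$
d_c^2(\eta_4-\eta_S)=6\epsilon^2+\frac{86832\zeta_3-162779}{750}\epsilon^3+\dots
$$

The coefficient of $\epsilon^4/d_c^2$ in $\eta_S$ is $115/12-288\zeta_3$. Equation (9) then yields

$$
\begin{aligned}
d_c^2\phi_5={}&\frac32\epsilon^2-\frac{3(134243-90144\zeta_3)}{8000}\epsilon^3\\
&+\Big(\frac{3X}{32}+\frac{157891}{6400}-\frac{1719}{200}\zeta_3+\frac{1377}{80}\zeta_4\Big)\epsilon^4+\dots
\end{aligned}\tag{13}
$$

The first line coincides with the large-$d_c$ limit of Table IV of Ref. [8]. This is an independent test of both the replica factors and Eq. (10). The first two relations of Eq. (8) also agree with Tables IV and V of that paper.

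The second line of Eq. (13) is the four-loop term. In it, $X$ is the coefficient of $\epsilon^4/d_c^2$ in the published disorder-free $\eta_4$ [17], converted to $D=4-\epsilon$. We have not substituted its value, and nothing below depends on it.

The negative coupling found in Ref. [8] cannot be removed by a change of scheme, and this holds for every $d_c>0$. The ratio $f$ is an observable. At weak coupling it equals the renormalized curvature disorder $\overline g_\mu/\overline\mu$, up to relative corrections of order $\epsilon$. The coordinates of $P_c$ given in Ref. [8] are $\overline g_\mu=48\pi^2\epsilon/(d_c+6)$ and $\overline\mu=-8\pi^2\epsilon^2/(d_c+6)^2$ at leading order. Hence

$$
f_c=-\frac{6(d_c+6)}{\epsilon}+O(1).
$$

This universal ratio of two variances is negative, so $P_c$ describes no physical state at small $\epsilon$. At large $d_c$ it agrees with Eq. (8).

| $D$ | $d_c^2\phi_5$ | $f_c/d_c$ | $P_5$ | $P_c$ |
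|---|---|---|---|---|
| $4-\epsilon$ [8] | $+3\epsilon^2/2$ | $-6/\epsilon$ | unstable | unphysical |
| $3$ (this work) | $-0.7923$ | $4.911$ | stable | physical |
| $2$ [10] | $-0.1762$ | $8.514$ | stable | physical |

*Table II. The disordered fixed points at large $d_c$.*

The integrals in Eq. (6) are analytic in $D$ for $2<D<4$. By Table II, $\phi_5$ changes sign at some $D_*$ with

$$
3<D_*<4 .
$$

At $D_*$ the fixed point $P_c$ passes through $P_5$ into the physical region, and the two exchange stability.

To estimate $D_*$, consider $R(\epsilon)=96\phi_5/\eta_0^2$. We know $R(0)=1$, $R'(0)=-5.471$, $R(1)=-2.826$ and $R(2)=-4.228$. The tangent at the origin vanishes at $\epsilon\simeq0.18$, and the cubic through all four data vanishes at $\epsilon\simeq0.20$. This suggests $D_*\simeq3.8$.

*Conclusion.* At order $1/d_c^2$ we have reduced the stability of the glassy phase to the disorder-free problem in every dimension, and solved it exactly in $D=3$. The $\epsilon$ expansion correctly describes the neighbourhood of $D=4$, where $P_5$ is unstable and $P_c$ is unphysical. The wrinkling transition sets in at a finite distance from four dimensions, and is already present at $D=3$.

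The existence of $D_*\in(3,4)$ is a result of the expansion. Its value $3.8$ is an interpolation, and we have not shown that $\phi_5$ has only one zero. A large-$d_c$ calculation also does not settle the case $D=2$, $d_c=1$.

## Appendix A: The tetrahedron in arbitrary dimension

We use the one-loop integral in $2\nu$ dimensions,

$$
G_\nu(\alpha,\beta)=\frac{\Gamma(\nu-\alpha)\Gamma(\nu-\beta)\Gamma(\alpha+\beta-\nu)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(2\nu-\alpha-\beta)} .
$$

Inserting $k_\perp^{2n}$ in it shifts $\nu$ by $n$ and gives the factor $(\nu-\frac12)_n$.

*Flexural self-energy.* Its logarithmic part is

$$
-z^2\int_{q,l}\frac{V_q(p,l)V_l(p,q)}{(ql)^{D}|q+l|^4}.
$$

Let $\theta$ be the angle between $q$ and $l$. The average of $V_qV_l$ over the direction of $p$ is

$$
\frac{2p^4q^2l^2\sin^4\theta\,(1+D\cos^2\theta)}{(D+1)^2(D+2)} .
$$

At $q=1$, the integral of $l^{2-D}\sin^4\theta\,(1+D\cos^2\theta)/|q+l|^4$ equals

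$$
(D+1)(m-\tfrac12)_2\,G_{m+2}(m+1,2)-D\,(m-\tfrac12)_3\,G_{m+3}(m+2,2).
$$

The remaining integral gives $2\ln(\Lambda/p)/\Gamma(m)$, so

$$
A_t=-\frac{2m^2+4m+1}{2m^2(m+1)(4m^2-1)} .\tag{A1}
$$

*Polarization.* We write the momenta as differences of four points $x_i$. From now on

$$
q=x_{12}^2,\quad l=x_{34}^2,\quad a=x_{13}^2,\quad b=x_{23}^2,\quad c=x_{14}^2,\quad d=x_{24}^2 .
$$

The stress has $D(D-1)/2$ components. Tracing the polarization with the stress propagator therefore gives, at $q=1$,

$$
\eta_0B_t=\frac{4zI}{D(D-1)\mathcal G},\qquad I=\int_{x_3,x_4}\frac{V_qV_l\,l^{2-m}}{(abcd)^2}.
$$

The Gram determinant $g$ of the four points is given by

$$
4g=ql(a+b+c+d-q-l)-q(a-c)(b-d)-l(a-b)(c-d)+(ad-bc)(b+c-a-d).
$$

With subscripts on $g$ denoting derivatives,

$$
(D+1)q^2V_q=Dg_l^2-qg,\qquad (D+1)l^2V_l=Dg_q^2-lg .
$$

In $2\nu$ dimensions the measure is proportional to $g^{\nu-2}\,da\,db\,dc\,dd\,dl$. Inserting $g$ shifts $\nu$ by one and gives the factor $(\nu-\frac12)(\nu-1)$ [18]. Let $[Y]$ be the integral of $Yl^{-m}/(abcd)^2$ over these five variables, with the normalization of dimension $D$. Then

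$$
(D+1)^2I=[\mathcal E],\qquad \mathcal E=g^{m-2}(Dg_l^2-qg)(Dg_q^2-lg).
$$

Put $h=g_{lq}$. Using $g_{ll}=-q/2$ and $g_{qq}=-l/2$, direct differentiation verifies

$$
\begin{aligned}
(m-1)\mathcal E={}&4m\Big\{\frac{\partial_l^2\partial_q^2g^{m+2}}{(m+1)(m+2)}+\frac{(\partial_l+\partial_q-4h\partial_l\partial_q)g^{m+1}}{m+1}+2h^2g^m\Big\}\\
&+\frac{2(l\partial_l^2+q\partial_q^2)g^{m+1}}{m+1}+qlg^m .
\end{aligned}
$$

We integrate $\partial_l$ by parts and evaluate $\partial_q$ by homogeneity. At $q=1$ we have $h=g_l+\xi$, with $4\xi=(a-b)(c-d)-1$. Removing the new factors $g_l$ by parts as well, we get

$$
\begin{aligned}
(m-1)[\mathcal E]={}&\frac{8m^2(2m-1)(m-1)}{m+2}\Big[\frac{g^{m+2}}{l^2}\Big]-\frac{16m^2(2m-1)}{m+1}\Big[\frac{\xi g^{m+1}}l\Big]\\
&+8m[\xi^2g^m]-2m\Big[\frac{g^{m+1}}l\Big]+[lg^m].
\end{aligned}\tag{A2}
$$

All five integrals converge for $1<m<2$.

*Scalar integrals.* In $2\nu$ dimensions, let $k=\nu-2$, $n=2k+1$ and $L=-\nabla^2/4$. The kernel of $L^{-j}$ is $\Gamma(\nu-j)\,l^{j-\nu}/(\pi^\nu\Gamma(j))$. We define

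$$
(F,F')_j=\frac1{G_\nu(1,1)}\int\frac{d^{2\nu}x}{\pi^\nu}\,F\,L^{-j}F' ,
$$

and note that $G_{\nu+1}(1,1)=-G_\nu(1,1)/(4\nu-2)$. We need the functions

$$
u_0=\frac1{(ab)^2},\quad u_1=(a+b)u_0,\quad u_2=\frac1{ab},\quad o=(a-b)u_0,\quad v=(a-b)^2u_0,\quad t=\frac1{b^2}-\frac1{a^2}.
$$

Equation (A2) involves only four functions of $k$:

$$
W_0=(u_0,u_0)_2,\qquad W_1=(o,o)_2,\qquad W_2=(v,v)_2,\qquad W_3=(u_0,u_0)_3 .
$$

Shifting dimensions gives $I=G_m(1,1)\,\mathcal S/[16\,\Gamma(m)(D+1)^2]$, where

$$
\begin{aligned}
\mathcal S={}&\tfrac12m^2(2m-1)(m-1)W_0(m+2)+m^2(2m-1)(W_1-W_0)(m+1)\\
&+\tfrac12m(m+1)W_0(m+1)+\tfrac12m^2(W_2-2W_1+W_0)(m)+2m(m-1)W_3(m).
\end{aligned}\tag{A3}
$$

Our only two-loop input is the known kite integral [19],

$$
\mathcal J\equiv(u_2,u_2)_1=3[\psi'(k+1)-\psi'(1)].
$$

Since $La^{-1}=ka^{-2}$ and $L\ln a=-(k+1)/a$, the following are one-loop integrals:

$$
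(u_2,u_2)_0=2n(k-1),\qquad (a^{-2}+b^{-2},u_2)_1=-\frac{2n}k,\qquad (t,t)_2=-\frac2{k^2},
$$

$$
(t,o)_2=\frac{2n(k-1)}{k^2(k+1)},\qquad (\partial_xt,v)_2=\frac{4(k-1)}{k(k+1)} .
$$

Here the position $\mathbf X$ is measured from the midpoint of $x_1x_2$, and $x=(a-b)/2$ is its axial component. One checks that

$$
Lu_2=u_0+(k-1)u_1,\qquad u_1=2(\mathbf X\!\cdot\!\partial+3)u_2+a^{-2}+b^{-2},
$$

$$
\partial_xu_2=o-t,\qquad \partial_\perp u_2=-2\mathbf X_\perp u_1,\qquad \mathbf X\!\cdot\!\partial v=\tfrac12\partial_xt-3v-u_1 .
$$

The kernel of $L^{-j}$ is conformally covariant, which has two consequences. Dilatations give $(F,\mathbf X\!\cdot\!\partial F)_j=-(\nu+j)(F,F)_j$. Also, the generator

$$
\mathcal K=2x\,\mathbf X\!\cdot\!\partial-(\mathbf X^2+\tfrac14)\partial_x+2(\nu+2)x
$$

is antisymmetric for $(\,,)_2$. It acts as

$$
\mathcal Ku_0=ko,\qquad \mathcal Ku_1=(k+1)t-o,\qquad \mathcal Ko=(k+1)v-u_1 .
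$$

We apply it only to functions decaying at least as $|\mathbf X|^{-6}$, so there are no surface terms. The required integrals now follow in six steps.

1. Dilatation at $j=1$ gives $(u_1,u_2)_1=-2k\mathcal J-2n/k$. The definition of $v$ and the identity for $Lu_2$ then give
$$(v,u_2)_1=-2\mathcal J-\frac{2n}k,\qquad (u_0,u_2)_1=2(k-1)\Big[k\mathcal J+\frac{n(k+1)}k\Big].$$

2. Antisymmetry of $\mathcal K$ between $o$ and $Lu_2$ gives
$$W_1=2\mathcal J+8-2/k^2 .$$

3. We have $(\partial_iu_2,\partial_iu_2)_2=4\mathcal J$. The axial part of this sum is now known. Its transverse part equals $-(u_1,u_1)_2$ evaluated at $k+1$. Therefore
$$(u_1,u_1)_2=-2\mathcal J+8-8/k-6/k^2 .$$

4. Pairing $Lu_2$ first with $u_1$ and then with $u_0$ gives
$$(u_0,u_1)_2=-2\mathcal J-8k+12-\frac4k-\frac6{k^2},\qquad W_0=2(k-1)\Big[(k+1)\mathcal J+\frac{3n(k^2-k+1)}{k^2}\Big].$$

5. Antisymmetry between $o$ and $u_1$ gives $(v,u_1)_2=3(t,o)_2$. Dilatation applied to $v$ then gives
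$$W_2=\frac{2(k-1)(5k+3)}{k^2(k+1)^2}.$$

6. Inserting $2l=a+b+c+d-1-(a-b)(c-d)-4\mathbf X_\perp\!\cdot\mathbf X'_\perp$ in $(u_0,u_0)_2$ gives
$$2(k-1)W_3=(u_0,u_1)_2-\tfrac12[W_0(k)+W_1(k)-W_0(k+1)],$$
so that $W_3=\mathcal J+n(k+1)/k^2$.

We substitute these in Eq. (A3), using $\mathcal J(k+1)=\mathcal J(k)-3/(k+1)^2$. The result is

$$
\begin{aligned}
B_t&=\frac{(m+1)\,\mathcal S}{4m(m-1)(2m-1)(2m+1)^2}\\
&=\frac{3(m+1)(2m^4+3m^3-6m^2+2)\,\Theta}{4(2m-1)(2m+1)^2}+\frac{6m^7+9m^6-6m^5-16m^4+5m^3+6m^2+10m+2}{4m^2(m+1)(4m^2-1)} .
\end{aligned}
$$

Adding Eq. (A1) gives Eq. (10).

## Appendix B: The prism in three dimensions

The three stress momenta form a triangle with vertices $x_i$, opposite sides of length $p_i$, and angles with cosines $c_i$. Let $Y_i$ be the perpendicular from the line of side $i$ to the point $x_0$. The flexural loop is the tensor

$$
\mathsf T=\int_{x_0}\frac{(Y_1Y_1)\otimes(Y_2Y_2)\otimes(Y_3Y_3)}{x_{01}^4x_{02}^4x_{03}^4},
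$$

and the three-stress vertex is $-id_c\mathsf T$. Let $\mathsf S$ be the integrand of $\mathsf T$ in the limit $x_0\to x_1$, averaged over directions. A dot denotes contraction with the three kernels $V$. At $p_3=1$,

$$
\eta_0^2A_p=\frac{2d_cz^3}{\Gamma(m)}\int_{x_3}(p_1p_2)^{4-D}\,\mathsf T\!\cdot\!\mathsf S,\qquad
\eta_0B_p=-\frac{d_c^2z^3}{D(D-1)}\int_{x_3}(p_1p_2)^{4-D}\,\mathsf T\!\cdot\!\mathsf T .\tag{B1}
$$

In $D=3$ we have $d^3x_3=2\pi p_1p_2\,dp_1dp_2$. By homogeneity we may fix $p_1+p_2+p_3=1$ instead of $p_3=1$, provided the second integrand is given a factor $p_3^{-3}$.

*The triangle.* Let $r$ and $R$ now denote the inradius and circumradius, and set $\rho=r/2R$ and $\omega=1/(4R)^2$. Elementary geometry gives

$$
\sum c_i=1+2\rho,\qquad \sum_{i<j}c_ic_j=\omega+\rho^2-1,\qquad c_1c_2c_3=\omega-(1+\rho)^2,
$$

$$
p_1p_2p_3=\frac\rho{4\omega},\qquad S_i\equiv\frac\rho{p_i}=c_i^2-2\rho c_i+\omega+\rho^2-1 .
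$$

Write $Y_i=(y_i,y_0)$, with $y_i$ along the inward normal to side $i$ and $y_0$ out of the plane. With Feynman parameters $t_i$, the point $x_0$ is Gaussian with some variance $v$ per component. The mean $\bar y_i$ is $t_i$ times the height on side $i$, and the covariance of $y_1$ and $y_2$ is $-vc_3$.

By the triple-$K$ representation [20], a monomial $v^k\prod t_i^{a_i}$ with $2k+\sum a_i=6$ integrates to

$$
\frac{2^{-2-m}}{\Gamma(D)}\int_0^\infty dx\,x^{m+5-k}\prod_ip_i^{\beta_i}K_{\beta_i}(p_ix),\qquad \beta_i=m-4+k+a_i .
$$

For $D=3$ the Bessel functions are elementary. In units of $\pi^{3/2}/32$,

$$
v^3\to1,\qquad v^2\bar y_1\bar y_2\to3\rho,\qquad v^2\bar y_1^2\to S_1+3\rho,
$$

$$
v\bar y_1\bar y_2\bar y_3^2\to12\rho^2,\qquad v\bar y_1^2\bar y_2^2\to3\rho S_3+12\rho^2,\qquad (\bar y_1\bar y_2\bar y_3)^2\to60\rho^3 .
$$

With $Z=3y^2-y_0^2$, the kernel is diagonal:

$$
V=\tfrac1{12}ZZ'+\tfrac23y_0^2y_0'^2+2yy_0y'y_0' .
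$$

Wick's theorem gives the components of $\mathsf T$ in this basis:

$$
\langle y_0^6\rangle=15,\quad\langle y_0^4Z_3\rangle=3\alpha,\quad\langle y_0^2Z_1Z_2\rangle=3\beta,\quad\langle Z_1Z_2Z_3\rangle=6\gamma,
$$

$$
\langle y_0^4y_1y_2\rangle=3(3\rho-c),\qquad\langle y_0^2y_1y_2Z_3\rangle=3\delta .
$$

Here $c=c_3$ and

$$
\begin{aligned}
\alpha&=3c^2-6\rho c+3\omega+3\rho^2+9\rho-5,\\
\beta&=(6+9\rho)c^2-18\rho(2+\rho)c+9\rho\omega+9\rho^3+36\rho^2-9\rho+2,\\
\gamma&=(27\rho-36)\omega+9\rho^3+6\rho^2+84\rho+56,\\
\delta&=c^2-(\rho+2)c+\omega+3\rho^2-4\rho-1 .
\end{aligned}
$$

Summing over $c=c_1,c_2,c_3$,

$$
\mathsf T\!\cdot\!\mathsf T=\frac{200}3+\frac{\gamma^2}{48}+\sum_c\Big[\frac{\alpha^2}3+\frac{\beta^2}{24}+24(3\rho-c)^2+3\delta^2\Big]=\frac3{16}\mathcal T,
$$

where

$$
\begin{aligned}
\mathcal T={}&(99\rho^2-216\rho+192)\omega^2+(90\rho^4+36\rho^3+24\rho^2-368\rho-960)\omega\\
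&+27\rho^6+228\rho^5+1428\rho^4-96\rho^3+5232\rho^2+960\rho+1344 .
\end{aligned}
$$

In $\mathsf T\cdot\mathsf S$, side 1 contributes $Z_1/4$ times its squared height. The direction average on sides 2 and 3 contributes

$$
\frac{(1+3c_1^2)Z_2Z_3+32y_0^4-96c_1y_0^2y_2y_3}{360}.
$$

After symmetrizing over the three sides, Eq. (B1) becomes

$$
A_p=\frac5{1152}\int\mathcal Q,\qquad B_p=-\frac5{6144}\int\mathcal W\,\mathcal T .\tag{B2}
$$

The integrals are over $dp_1dp_2$ with all $p_i<1/2$, and

$$
\mathcal W=16(p_1p_2p_3)^2\sum p_i^{-3}=\frac\omega\rho+3\rho-6+\frac{3\rho^3}\omega+\frac{\rho^2(\rho+2)^3}{\omega^2},
$$

$$
\begin{aligned}
\mathcal Q={}&\sum_c(1-c^2)\big[(1+3c^2)\gamma+16\alpha-48c\,\delta\big]\\
={}&(216-162\rho)\omega^3+(918\rho^3-684\rho^2-1056\rho-816)\omega^2\\
&+(162\rho^5+2088\rho^3+6336\rho^2+3744\rho+576)\omega\\
&-(54\rho^7+252\rho^6+648\rho^5+2304\rho^4+5472\rho^3+5184\rho^2+1152\rho).
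\end{aligned}
$$

*The moments.* Let $M_{i,j}=\int\rho^i\omega^j$. In these variables the measure is $\frac32\rho\,\omega^{-3/2}\Delta^{-1/2}d\rho\,d\omega$, with

$$
\Delta=-\omega^2+(1+10\rho-2\rho^2)\omega-\rho(2+\rho)^3 .
$$

The vector fields $\Delta\partial_\omega$ and $(4\rho-1)\partial_\rho+2[3\omega-(\rho+2)^2]\partial_\omega$ are tangent to the boundary $\Delta=0$. Integrating by parts along them and combining the results gives

$$
\begin{aligned}
(2j-3)(M_{i+2,j-1}+4M_{i+1,j-1}+4M_{i,j-1})&=(4i+6j-1)M_{i,j}-(i+1)M_{i-1,j},\\
(2j-1)M_{i,j+1}&=2(i+j+1)M_{i,j}+(8j-7i-23)M_{i+1,j}-(4i+10j+3)M_{i+2,j}.
\end{aligned}
$$

These hold for $i\ge0$ and $i\ge-1$ respectively, whenever the moments converge.

Direct integration, using $\rho=\prod(1-2p_i)/(4p_1p_2p_3)$, gives

$$
M_{0,0}=\tfrac18,\quad M_{-1,1}=\tfrac{\pi^2}8,\quad M_{1,0}=\tfrac54-\tfrac{\pi^2}8,\quad M_{1,-1}=\tfrac7{480},\quad M_{2,-1}=\tfrac1{480}.
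$$

With $n_i=M_{i,0}$, the recurrences then give

$$
\begin{aligned}
n_2&=\tfrac{15\pi^2}{16}-\tfrac{37}4,& n_3&=\tfrac{161}4-\tfrac{261\pi^2}{64},& n_4&=\tfrac{455\pi^2}{32}-\tfrac{421}3,\\
n_5&=433-\tfrac{44925\pi^2}{1024},& n_6&=\tfrac{256473\pi^2}{2048}-\tfrac{61799}{50},& n_7&=\tfrac{50138}{15}-\tfrac{693595\pi^2}{2048}.
\end{aligned}
$$

The first recurrence removes the negative powers of $\omega$ in Eq. (B2), and the second removes the positive powers. This leaves

$$
\begin{aligned}
\int\mathcal Q={}&1920n_0-13440n_1-336384n_2+703968n_3+5636208n_4\\
&-370944n_5-4429224n_6-1362528n_7,\\
15\int\mathcal W\mathcal T={}&-187200-120\pi^2+1689792n_0-5190240n_1+24741568n_2+3718400n_3\\
&-22240212n_4+5029362n_5+16512180n_6+4556736n_7 .
\end{aligned}
$$

Hence

$$
\int\mathcal Q=\frac{2948}{25}-\frac{2601\pi^2}{256},\qquad \int\mathcal W\mathcal T=\frac{177084424}{75}-\frac{956761\pi^2}4 .
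$$

Equation (B2) gives the values in Eq. (11), namely $A_p\simeq0.07658$ and $B_p\simeq-0.33570$.
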